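\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates for continuous symmetrizations]{Sharp rates for continuous symmetrizations and uniqueness of nonlocal steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that continuous Steiner symmetrization about a suitable hyperplane lowers the Gagliardo seminorm at a rate, and for a time, at least proportional to the distance of the function from the radially decreasing functions. Both dependences are optimal, and neither continuity nor compact support is assumed. This gives a linear stability estimate for the radial symmetry of solutions to nonlocal equations. We also classify the steady states with zero contact angle of fractional thin film equations, for all $0<s<1$, all $1<p<\infty$ and all continuous, radially increasing confining potentials.
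\end{abstract}

\maketitle

\section{Introduction}

Building on work of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, Delgadino and Vaughan \cite{DV} studied the Gagliardo seminorm
\[
[f]^p=[f]^p_{W^{s,p}(\R^n)}=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,\qquad 0<s<1,\quad 1<p<\infty,
\]
along the continuous Steiner symmetrization $f^\tau$. By their main result \cite[Theorem 1.1]{DV}, if a positive $f\in L^1(\R^n)\cap C(\R^n)$ is not radially decreasing about any point, then for a suitable hyperplane
\begin{equation}\label{eq:DV}
[f^\tau]^p\le [f]^p-\gamma\tau\quad\hbox{for all }0\le\tau\le\tau_0,
\end{equation}
with $\gamma,\tau_0>0$ depending on $f$. They used this to identify the Lipschitz steady states of the rescaled fractional thin film equation when $s<1/2$.

The constants in \eqref{eq:DV} come from sets that are only known to have positive measure. Our main aim is to find how large they are in terms of the asymmetry of $f$. We also remove the restrictions on $s$, $p$ and the Lipschitz regularity in the classification of steady states. Throughout, $n\ge1$, and ``increasing'' and ``decreasing'' are meant in the weak sense.

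\subsection{The rate of symmetrization}

The symmetric decreasing rearrangement $f^*$ satisfies $[f^*]\le[f]$ by Almgren and Lieb \cite{AL}, and the cases of equality were found by Frank and Seiringer \cite{FS}. Banerjee and Pramanik \cite{BP} recently bounded the $L^1$ distance from $f$ to a translate of $f^*$ by a power of the deficit, when $\{f\ne0\}$ has finite measure. For interaction energies, sharp estimates of this kind are known, see for instance Fusco and Pratelli \cite{FP} and Yan and Yao \cite{YY}. Such results apply to almost minimizers. For critical points one needs the slope of the energy along a continuous path, as in the work of Brock \cite{Brock95,Brock00}. We know of no earlier lower bound for the slope in \eqref{eq:DV} by a distance to the radially decreasing functions.

Set
\[
N=n+sp+2,\qquad \br{x}=(1+|x|^2)^{1/2},\qquad \Gamma(t)=\int_0^t(1+h)^{p-2}\,dh,
\]
so that $\Gamma(t)=t$ when $p=2$. We measure asymmetry by
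\begin{equation}\label{eq:A}
\A(f)=\inf_{a,g}\int_{\R^n}\frac{|x-a|}{\br{x}^{N}}\,\big|\Gamma(f(x))-\Gamma(g(|x-a|))\big|\,dx,
\end{equation}
where $a\in\R^n$ and $g:(0,\infty)\to[0,\infty)$ is decreasing. To fix the position and the scales, for $\Lambda\ge1$ we let $\mathcal C_\Lambda$ be the class of measurable $f\ge0$ such that $[f]<\infty$, $|\{f>h\}|<\infty$ for all $h>0$, and
\begin{equation}\label{eq:norm}
\int_{\{f>1\}}f^{p-1}\,dx<\Lambda,\qquad |\{f>2\}\cap B_1|>\frac1\Lambda .
\end{equation}

\begin{thm}\label{thm:main}
Let $0<s<1$, $1<p<\infty$ and $\Lambda\ge1$. There is $c=c(n,p,\Lambda)>0$ such that every $f\in\mathcal C_\Lambda$ admits a hyperplane for which the continuous Steiner symmetrization satisfies
\begin{equation}\label{eq:main}
[f^\tau]^p\le[f]^p-c\,\A(f)\min\{\tau,\A(f)\}\quad\hbox{for all }\tau\ge0.
\end{equation}
Moreover, $\A(f)>0$ unless $f$ is radially decreasing about some point.
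\end{thm}

Every nonzero $f\ge0$ with finite seminorm and superlevel sets of finite measure lies in some $\mathcal C_\Lambda$ after a translation and a multiplication by a constant. Hence Theorem \ref{thm:main} contains \eqref{eq:DV}, with $\gamma$ and $\tau_0$ both proportional to $\A(f)$.

The estimate is optimal. Proposition \ref{prop:sharp} gives functions in a fixed class $\mathcal C_\Lambda$, with $\A(f)\to0$, for which \eqref{eq:main} can be reversed, with another constant, for every hyperplane and every $\tau$. It also shows that the weight and the function $\Gamma$ in \eqref{eq:A} give the exact order of the rate produced by a small bump of any height, near the center or near infinity.

For the usual asymmetry $\alpha(f)=\inf_a\|f-f^*(\cdot-a)\|_{L^1}$, the sharp rate depends on the dimension.

\begin{cor}\label{cor:L1}
If $f\in\mathcal C_\Lambda$ and $f\le\Lambda\chi_{B_\Lambda}$, then \eqref{eq:DV} holds with $\gamma=\tau_0=c(n,p,\Lambda)\,\alpha(f)^{1+1/n}$. The exponent of $\alpha(f)$ in $\gamma$ cannot be lowered.
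\end{cor}

The proof of Theorem \ref{thm:main} has two parts. First, we bound the rate in one direction by a distance to the Steiner symmetric functions. The reduction to pairs of intervals comes from \cite{CHVY,DV}, our choice of center is a variant of the nonlinear center of mass in \cite{DV}, and the idea of splitting off a simpler monotone kernel is taken from \cite{YY}. Second, we prove that the mean of these distances over all directions controls $\A(f)$ linearly. For convex bodies, a related passage from reflections to balls appears in \cite{FlS}.

\subsection{Symmetry of approximate solutions}

Let $\sigma(t)=|t|^{p-2}t$ and $K(z)=|z|^{-n-sp}$. We define the fractional $p$-Laplacian weakly by
\begin{equation}\label{eq:weak}
\big((-\Delta_p)^su,\varphi\big)=\frac12\int_{\R^n}\int_{\R^n}\sigma(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy.
\end{equation}

\begin{cor}\label{cor:stab}
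Let $u\in\mathcal C_\Lambda\cap BV(\R^n)$ be a uniformly continuous weak solution of
\[
(-\Delta_p)^su=G(u)+\eta(x)\quad\hbox{in }\R^n,
\]
where $G\in C([0,\infty))$ and $\eta\in L^\infty(\R^n)$. Then
\[
\A(u)\le C(n,p,\Lambda)\,\|\eta\|_{L^\infty}\,|Du|(\R^n).
\]
\end{cor}

The bound is linear in the error and does not depend on $G$. For the Laplacian in $\R^n$, quantitative symmetry has been studied by moving planes in \cite{CCG}.

\subsection{Steady states of fractional thin film equations}

Let $V\in C(\R^n)$ be radial and increasing, with $V(x)\to\infty$ as $|x|\to\infty$, and consider
\[
\partial_tv=\nabla\cdot\big(v\nabla((-\Delta_p)^sv+V)\big).
\]
For $p=2$ and $V=\beta|x|^2/2$ this is, up to a constant, the fractional thin film equation in self-similar variables. In that case Segatti and V\'azquez \cite{SV} proved uniqueness of steady states with connected support. Connectedness was removed in \cite[Theorem 1.5]{DV} for $s<1/2$ and for Lipschitz solutions with compact support.

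\begin{defn}
A \emph{steady state} is a continuous, nonnegative $v\in W^{s,p}(\R^n)$, tending to zero at infinity, such that $(-\Delta_p)^sv=\lambda_P-V$ weakly in each component $P$ of $\{v>0\}$, for some constant $\lambda_P$, and
\begin{equation}\label{eq:angle}
v(x)=o(|x-z|^s)\quad\hbox{as }x\to z,\quad\hbox{whenever }v(z)=0.
\end{equation}
\end{defn}

\begin{thm}\label{thm:unique}
Let $0<s<1$ and $1<p<\infty$. The nonzero steady states are exactly the functions $v_\lambda$, $\lambda>V(0)$, where $v_\lambda$ is the unique minimizer of
\[
\frac1{2p}[v]^p+\int_{\R^n}(V-\lambda)v\,dx\quad\hbox{among nonnegative }v\in W^{s,p}(\R^n).
\]
Each of them is radially decreasing, has compact support, and is determined by its mass. If $p=2$ and $V=\beta|x|^2/2$ with $\beta>0$, they are the functions $\kappa(R^2-|x|^2)_+^{1+s}$, $R>0$, with $\kappa=\kappa(n,s,\beta)$.
\end{thm}

\begin{rem}
One cannot replace $o$ by $O$ in the zero contact angle condition \eqref{eq:angle}. Take a ball $B$ with any center and $\lambda>\sup_BV$. The solution of $(-\Delta_p)^sv=\lambda-V$ in $B$ that vanishes outside $B$ is continuous, positive in $B$, and bounded by $C\dist(x,\R^n\setminus B)^s$, see \cite{IMS,DQ}.
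\end{rem}

Symmetrization moves the support, and the restrictions in \cite{DV} arise from correcting for this. We prove Theorem \ref{thm:unique} by moving planes instead. For the fractional $p$-Laplacian this method was developed by Chen and Li \cite{CL}, see also \cite{BRS,XY,YZ}. The difficulties here are that the multipliers $\lambda_P$ are unrelated and that nothing is known about the free boundary. We handle both by doubling the variables, as in the theory of viscosity solutions \cite{CIL}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the facts we need on continuous Steiner symmetrization. Theorem \ref{thm:main} and the estimates in its corollaries are proved in Section \ref{sec:main}, and the examples showing optimality are in Section \ref{sec:examples}. Section \ref{sec:unique} contains the proof of Theorem \ref{thm:unique}.

\section{Continuous Steiner symmetrization}\label{sec:prelim}

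We describe the symmetrization about $\{x_n=0\}$ and write $x=(x',x_n)$. When $n=1$, integrals in $x'$ are omitted. Call $A\subset\R$ \emph{elementary} if it is a finite union of bounded open intervals with disjoint closures. Let each component $I$, with midpoint $c_I$, move with velocity $-\sgn c_I$, and merge components when they touch. The set obtained at time $\tau$ is $M^\tau A$.

The maps $M^\tau$ form a semigroup and preserve measure and inclusions \cite[Section 2]{CHVY}. It follows that
\[
|M^\tau A\setminus M^\tau A'|\le|M^\tau(A\cup A')|-|M^\tau A'|=|A\setminus A'|.
\]
So $M^\tau$ extends by continuity, with the same properties, to all sets of finite measure modulo null sets. On open sets this is the definition in \cite{CHVY,DV}. On $E\subset\R^n$ we let $M^\tau$ act on each section $E_{x'}=\{t:(x',t)\in E\}$. A ball is then translated towards the hyperplane at unit speed, until its center reaches it.

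For $f\ge0$ with superlevel sets of finite measure, put $A^h_{x'}=\{f>h\}_{x'}$ and
\[
f^\tau(x)=\int_0^\infty\chi_{M^\tau A^h_{x'}}(x_n)\,dh.
\]
Then $\{f^\tau>h\}=M^\tau\{f>h\}$. In particular $((f-\delta)_+)^\tau=(f^\tau-\delta)_+$, and $f\mapsto f^\tau$ is continuous in $L^p$, because
\[
\|f^\tau-\tilde f^\tau\|_{L^p}^p\le\|(f^\tau)^p-(\tilde f^\tau)^p\|_{L^1}\le\|f^p-\tilde f^p\|_{L^1}.
\]
If $[f]<\infty$, then $(f-\delta)_+\in L^p$ for all $\delta>0$, since $\int_{\{f\le\delta\}}K(x-y)\,dy$ has a positive lower bound independent of $x$. So the integral in \eqref{eq:norm} is always finite.

\begin{lem}\label{lem:mono}
If $k\ge0$ is radially decreasing and
\[
\F_k(f)=\int_{\R^n}\int_{\R^n}|f(x)-f(y)|^pk(x-y)\,dx\,dy,
\]
then $\tau\mapsto\F_k(f^\tau)$ is decreasing.
\end{lem}

\begin{proof}
We follow \cite{CHVY,DV}. Let first $k\in L^1\cap L^\infty$, and let $f$ be a \emph{step function}, that is, a finite positive combination of indicators of bounded boxes parallel to the axes. From $\xi^p+\zeta^p-|\xi-\zeta|^p=p(p-1)\int_0^\xi\int_0^\zeta|h-u|^{p-2}\,du\,dh$ we get
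\begin{equation}\label{eq:layer}
\begin{aligned}
\F_k(f^\tau)&=2\|k\|_{L^1}\|f\|_{L^p}^p\\
&\quad-p(p-1)\int_{\R^{2(n-1)}}\int_{\R_+^2}|h-u|^{p-2}\sum_{I,J}\int_I\int_Jk(x-y)\,dy_n\,dx_n\,dh\,du\,dx'dy',
\end{aligned}
\end{equation}
where $I$ and $J$ run over the components of $M^\tau A^h_{x'}$ and $M^\tau A^u_{y'}$. Only finitely many different sections occur. A convolution of symmetric decreasing functions on $\R$ is symmetric decreasing, so $\int_I\int_Jk$ is a decreasing function of $|c_I-c_J|$. This distance does not increase between mergers, which proves the claim for step functions. It extends to $f\in L^p$ by continuity. The general case follows by monotone convergence, using $(f-\delta)_+$ and truncations of $k$.
\end{proof}

Let $\Psi(z)=\br{z}^{-n-sp}=\br{z}^{2-N}$. Since $t\mapsto t^{-(n+sp)/2}$ is convex and decreasing, $K-\Psi$ is nonnegative and radially decreasing. Lemma \ref{lem:mono} therefore gives, when $[f]<\infty$,
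\begin{equation}\label{eq:split}
[f]^p-[f^\tau]^p\ge\F_\Psi(f)-\F_\Psi(f^\tau).
\end{equation}

\section{On Theorem \ref{thm:main}}\label{sec:main}

In this section $c,C>0$ depend only on $n,p,\Lambda$. They can be taken independent of $s$ because $n+2<N<n+p+2$. We write $X\simeq Y$ for $cY\le X\le CY$, and set
\[
R=8\Lambda^2+3,\qquad w(x)=|x|\br{x}^{-N},\qquad\psi(x)=x_n\br{x}^{-N}=-\frac{\partial_n\Psi(x)}{N-2}.
\]
By \eqref{eq:norm},
\begin{equation}\label{eq:mass}
|\{f>1\}|<\Lambda,\qquad\int_1^\infty\Gamma'(h)\,|\{f>h\}|\,dh\le C.
\end{equation}
Hence $\Gamma(f)\in L^1+L^\infty$, and the choice $a=0$, $g=0$ shows that $\A(f)\le C$.

Given $a\in\R^n$ and $e\in\mathbb S^{n-1}$, take coordinates with origin $a$ and $e_n=e$. For $A\subset\R$ and $E\subset\R^n$ define
\[
d_{x'}(A)=\min_{0\le\rho\le\infty}\int_{A\triangle(-\rho,\rho)}|\psi(x',t)|\,dt,\qquad d_{a,e}(E)=\int_{\R^{n-1}}d_{x'}(E_{x'})\,dx',
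\]
and let
\[
D_{a,e}(f)=\int_0^\infty\Gamma'(h)\,d_{a,e}(\{f>h\})\,dh,\qquad b_{a,e}(f)=\int_{\R^n}\Gamma(f)\,\psi\,dx.
\]
Thus $D_{a,e}$ measures the failure of Steiner symmetry, and $b_{a,e}$ the imbalance between the two sides of the hyperplane. The theorem will follow from two propositions.

\begin{prop}\label{prop:rate}
Let $f\in\mathcal C_\Lambda$ and $|a|\le R$, and symmetrize about $\{(x-a)\cdot e=0\}$. For $0\le\tau\le1$,
\begin{equation}\label{eq:rate1}
[f]^p-[f^\tau]^p\ge c\tau\big(D_{a,e}(f)-|b_{a,e}(f)|-C\tau\big).
\end{equation}
If $a=Re$, then also, with $c_0=c_0(n,p,\Lambda)>0$,
\begin{equation}\label{eq:rate2}
[f]^p-[f^\tau]^p\ge c\tau\big(c_0+\min\{b_{a,e}(f),0\}-C\tau\big).
\end{equation}
\end{prop}

\begin{prop}\label{prop:geom}
For every measurable $E\subset\R^n$ and every $a\in\R^n$,
\[
\min_{0\le\rho\le\infty}\int_{E\triangle B_\rho(a)}w(x-a)\,dx\le C\fint_{\mathbb S^{n-1}}d_{a,e}(E)\,de.
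\]
\end{prop}

\subsection{The rate in one direction}

We begin with two one-dimensional lemmas. In both we use that the integral of an odd function over an interval $(t_-,t_+)$ with positive midpoint equals its integral over $(|t_-|,t_+)$.

\begin{lem}\label{lem:force}
Let $I,J$ be bounded intervals with $c_J\le0<c_I$, and let $\{y'\}\times J\subset B_{2R}$. Then, for all $x'$,
\[
\int_I\int_J\psi(x-y)\,dy_n\,dx_n\ge c|J|\int_I\psi(x',t)\,dt.
\]
\end{lem}

\begin{proof}
Let $\ell=|J|/2$ and $\kappa(t)=\int_{t-\ell}^{t+\ell}\psi(x'-y',r)\,dr$. This function is odd. Since $|y'|,\ell\le2R$, for $t>0$ we have
\[
\kappa(t)=\int_{|t-\ell|}^{t+\ell}\psi(x'-y',r)\,dr\ge2t\ell\,\br{(x'-y',t+\ell)}^{-N}\ge c|J|\,\psi(x',t).
\]
The interval $I-c_J$ has positive midpoint, so
\[
\int_I\int_J\psi(x-y)\,dy_n\,dx_n=\int_{I-c_J}\kappa\,dt\ge c|J|\int_{I-c_J}\psi(x',t)\,dt.
\]
It remains to remove the shift. For $I=(t_-,t_+)$ with $c_I>0$, let $X_\pm=1+|x'|^2+t_\pm^2$, so that $X_+-X_-=2|I|c_I$. Since $1-\xi^{N/2-1}\simeq1-\xi$ on $[0,1]$,
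\[
\int_I\psi(x',t)\,dt=\frac{X_-^{1-N/2}-X_+^{1-N/2}}{N-2}\simeq|I|\,c_I\,X_-^{1-N/2}X_+^{-1}.
\]
A shift by $-c_J\in[0,2R]$ increases $c_I$ and changes $X_\pm$ by bounded factors.
\end{proof}

\begin{lem}\label{lem:lip}
Let $A$ be elementary and $m=\min\{|A|,\br{x'}^{1-N}\}$. Then, with $\psi=\psi(x',\cdot)$ and a sum over the components of $A$,
\begin{equation}\label{eq:dsum}
d_{x'}(A)\le\sum_I\Big|\int_I\psi\Big|.
\end{equation}
Moreover, for all $\tau\ge0$,
\begin{equation}\label{eq:lip}
d_{x'}(M^\tau A)\ge d_{x'}(A)-Cm\tau,\qquad\Big|\int_{M^\tau A}\psi-\int_A\psi\Big|\le Cm\tau.
\end{equation}
\end{lem}

\begin{proof}
If $(-\rho,\rho)$ is the largest centered interval in $A$, possibly empty, the sum in \eqref{eq:dsum} equals $\int_{A\setminus(-\rho,\rho)}|\psi|$. This proves \eqref{eq:dsum}.

Let $\varphi$ be piecewise $C^1$ with finitely many jumps. Each moving component $(t_-,t_+)$ contributes $\pm(\varphi(t_+)-\varphi(t_-))$ to $\frac d{d\tau}\int_{M^\tau A}\varphi$. So for almost every $\tau$ this derivative is bounded in absolute value by $\int_{M^\tau A}|\varphi'|$ plus the sizes of the jumps. Since $|\partial_n\psi|\le C\br{x}^{-N}$, we have $\int_{M^\tau A}|\partial_n\psi|\le Cm$, and the second inequality in \eqref{eq:lip} follows.

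For the first, fix $\tau$, let $\rho$ be optimal for $A'=M^\tau A$, and let $\varphi=|\psi|(1-2\chi_{(-\rho,\rho)})$. Then
\[
d_{x'}(A)-d_{x'}(A')\le\int_A\varphi-\int_{A'}\varphi.
\]
If $\rho\in\{0,\infty\}$, there are no jumps. Otherwise there are two, of size $2\psi(x',\rho)\le2\br{x'}^{1-N}$. Comparing $\rho$ with the competitor $0$, and using that $\psi(x',t)/t$ decreases for $t>0$, we find
\[
\rho\,\psi(x',\rho)\le\int_{-\rho}^\rho|\psi|\le2\int_{A'\cap(-\rho,\rho)}|\psi|\le2\rho|A|.
\]
So each jump is at most $4m$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
By \eqref{eq:split} it suffices to prove the estimates for $\F_\Psi$. Take coordinates with $a=0$ and $e=e_n$, and drop these subscripts. The ball in \eqref{eq:norm} becomes $B_1(z_0)$ with $|z_0|\le R$, and $z_0=-Re_n$ in the case of \eqref{eq:rate2}. In Steps 1--3, $f$ is a step function satisfying \eqref{eq:norm} and $0\le\tau\le1$.

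\smallskip
\noindent\textit{Step 1. Short intervals near the origin.}
Call $(y',u,J)$ an \emph{anchor} if $1<u<2$, $J$ is a component of $M^\tau A^u_{y'}$ with $|J|\le8\Lambda^2$, and $\{y'\}\times J$ meets $B_2(z_0)$. Then
\begin{equation}\label{eq:anchor}
\{y'\}\times J\subset B_{R-1}(z_0)\subset B_{2R}.
\end{equation}
Give the anchors the measure $d\nu=\sum_J|J|\,dy'\,du$. We claim that the marginal of $\nu$ in $u$ has density between $1/(2\Lambda)$ and $\Lambda$ on $(1,2)$.

The upper bound follows from \eqref{eq:mass}. For the lower bound, $M^\tau B_1(z_0)\subset B_2(z_0)$, so $M^\tau\{f>u\}$ has measure at least $1/\Lambda$ inside $B_2(z_0)$. The $y'$ with $|A^u_{y'}|>8\Lambda^2$ form a set of measure at most $1/(8\Lambda)$, and the lines above them cover at most $1/(2\Lambda)$ of the volume of $B_2(z_0)$. On all other lines, every component that meets $B_2(z_0)$ is an anchor. This proves the claim.

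Let $\mathcal S$ be a set of anchors with $\nu(\mathcal S)\ge1/(4\Lambda)$, and let $h>0$. The anchors with $|u-h|<1/(16\Lambda^2)$ have measure at most $1/(8\Lambda)$, and $|u-h|\simeq1+h$ for the others. Therefore
\begin{equation}\label{eq:heights}
\int_{\mathcal S}|h-u|^{p-2}\,d\nu\ge c\,\Gamma'(h)\quad\hbox{for all }h>0.
\end{equation}

\noindent\textit{Step 2. The derivative.}
Summing over the components $I$ of $M^\tau A^h_{x'}$, set
\[
P_\pm(\tau)=\int_0^\infty\Gamma'(h)\int_{\R^{n-1}}\sum_{\pm c_I>0}\Big|\int_I\psi(x',t)\,dt\Big|\,dx'\,dh.
\]
By \eqref{eq:layer}, $\F_\Psi(f^\tau)$ is continuous and piecewise $C^1$ in $\tau$, and $-\frac d{d\tau}\F_\Psi(f^\tau)$ is $p(p-1)(N-2)$ times
\[
\int_{\R^{2(n-1)}}\int_{\R_+^2}|h-u|^{p-2}\sum_{I,J}(\sgn c_I-\sgn c_J)\int_I\int_J\psi(x-y)\,dy_n\,dx_n\,dh\,du\,dx'dy'.
\]
Every term is nonnegative, by the proof of Lemma \ref{lem:mono}. Suppose that the anchors with $c_J\le0$ have measure at least $1/(4\Lambda)$. Keep only the terms in which $J$ is such an anchor and $c_I>0$. Lemma \ref{lem:force} and \eqref{eq:heights} bound their total below by $cP_+$. Otherwise the anchors with $c_J\ge0$ have measure at least $1/(4\Lambda)$, and by reflection we get $cP_-$. In both cases,
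\begin{equation}\label{eq:minP}
-\frac d{d\tau}\F_\Psi(f^\tau)\ge c\min\{P_+(\tau),P_-(\tau)\}.
\end{equation}

\noindent\textit{Step 3. Persistence in time.}
We have $P_+-P_-=b(f^\tau)$, and $P_++P_-\ge D(f^\tau)$ by \eqref{eq:dsum}. Splitting at $h=1$ and using \eqref{eq:mass},
\[
\int_0^\infty\Gamma'(h)\int_{\R^{n-1}}\min\{|A^h_{x'}|,\br{x'}^{1-N}\}\,dx'\,dh\le C.
\]
So \eqref{eq:lip} gives $D(f^\tau)\ge D(f)-C\tau$ and $|b(f^\tau)-b(f)|\le C\tau$. It follows that
\[
2\min\{P_+,P_-\}\ge D(f)-|b(f)|-C\tau.
\]
If $z_0=-Re_n$, then by \eqref{eq:anchor} all anchors lie in $B_{2R}\cap\{x_n<-1\}$. Thus $P_-\ge c_0$, and
\[
\min\{P_+,P_-\}=P_-+\min\{b(f^\tau),0\}\ge c_0+\min\{b(f),0\}-C\tau.
\]
Integrating \eqref{eq:minP} proves both estimates for step functions.

\smallskip
\noindent\textit{Step 4. Approximation.}
We pass to the limit three times. A simple function in $L^p$ is approximated by step functions with the same values, a function in $L^p$ by an increasing sequence of simple functions, and a general $f\in\mathcal C_\Lambda$ by $(f-\delta)_+$. Each time the approximations eventually satisfy the strict inequalities \eqref{eq:norm}. The energies $\F_\Psi(f)$ and $\F_\Psi(f^\tau)$ converge, by continuity in $L^p$ in the first two cases and monotonically in the third. Finally, $D$ and $b$ converge, because both are $1$-Lipschitz for the distance $\int|\psi|\,|\Gamma(f)-\Gamma(\tilde f)|\,dx$.
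\end{proof}

\subsection{From Steiner symmetry to radial symmetry}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
Take $a=0$. For $n=1$ the left-hand side equals $d_{0,e}(E)$, so let $n\ge2$. Parametrize oriented lines by $L=x'+\R e$ with $x'\in e^\perp$, and give them the rotation invariant measure $dx'\,de$. On each line choose the smallest optimal centered interval $F_L$ in the definition of $d_{x'}$. This is a measurable choice. Let $\Delta_L=(E\cap L)\triangle F_L$. If $x,y\in L$ and $|y|\le|x|$, then $x\in F_L$ implies $y\in F_L$. Hence, for such points,
\begin{equation}\label{eq:pair}
x\in E\hbox{ and }y\notin E\quad\Longrightarrow\quad x\in\Delta_L\hbox{ or }y\in\Delta_L.
\end{equation}

Let $\mathbb P_r$ be the normalized measure on the lines that meet $B_r$. Such a line meets $\partial B_r$ at $x_\pm(r)=x'\pm(r^2-|x'|^2)^{1/2}e$. Define
\[
\theta(r)=\fint_{\partial B_r}\chi_E,\qquad\delta(r)=\sum_\pm\mathbb P_r\big(x_\pm(r)\in\Delta_L\big),\qquad d\mu=r^n\br{r}^{-N}dr.
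\]
Along each line $|t|\,dt=r\,dr$, so $\fint d_{0,e}(E)\,de$ is a dimensional multiple of $\int\delta\,d\mu$. We must therefore find $\rho$ such that
\begin{equation}\label{eq:goal}
\int_0^\infty|\theta-\chi_{(0,\rho)}|\,d\mu\le C\int_0^\infty\delta\,d\mu.
\end{equation}

\noindent\textit{Step 1. One sphere.}
Under $\mathbb P_1$ the point $x=x_-(1)$ is uniformly distributed on the sphere. Given $x$, the direction $e$ has density proportional to $|x\cdot e|$ on the inward hemisphere. The area element at $y=x_+(1)$ is $|x-y|^{n-1}|y\cdot e|^{-1}de$, and $|x\cdot e|=|y\cdot e|=|x-y|/2$. So $(x,y)$ has density proportional to $|x-y|^{3-n}$, which is bounded below away from the diagonal.

Let $S$ be a subset of the sphere of normalized measure at most $1/2$. For each $x\in S$, a quarter of the sphere lies outside $S$ and at distance at least $c$ from $x$. So the probability that $x\in S$ and $y\notin S$ is at least $c$ times the measure of $S$. By scaling and \eqref{eq:pair},
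\begin{equation}\label{eq:sphere}
\min\{\theta(r),1-\theta(r)\}\le C_1\delta(r).
\end{equation}

\noindent\textit{Step 2. Two spheres.}
Let $r'<r\le2r'$. Under $\mathbb P_{r'}$, both $x_+(r)$ and $x_+(r')$ are uniformly distributed on their spheres, by rotation invariance. Also $\mathbb P_{r'}\le2^{n-1}\mathbb P_r$. So \eqref{eq:pair} gives
\begin{equation}\label{eq:spheres}
\theta(r)-\theta(r')\le\delta(r')+2^{n-1}\delta(r).
\end{equation}

\noindent\textit{Step 3. Choice of the radius.}
Fix $\eps=\min\{1/(4C_1),2^{-n-1}\}$ and let $Z=\{\delta\ge\eps\}$, so that $\mu(Z)\le C\int\delta\,d\mu$. By \eqref{eq:sphere}, each radius outside $Z$ is either \emph{full}, meaning $\theta>3/4$, or \emph{empty}, meaning $\theta<1/4$. By \eqref{eq:spheres}, a full radius that exceeds an empty one is more than twice as large.

Suppose $r'<r$, with $r'$ empty and $r$ full. Let $t$ be the supremum of the empty radii below $r$, and $t'$ the infimum of the full radii in $[t,r]$. Then $t'\ge2t$, and $(t,t')$ contains no full or empty radius. Thus
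\begin{equation}\label{eq:gap}
(t,2t)\subset Z\quad\hbox{for some }t\in[r',r].
\end{equation}
On the other hand, $\mu((t,2t))\simeq t^{n+1}\simeq\mu((0,t))$ for $t\le1$, and $\mu((t,2t))\simeq t^{n+1-N}\simeq\mu((t,\infty))$ for $t\ge1$. Hence
\[
\mu((t,2t))\ge c_1\min\{\mu((0,t)),\mu((t,\infty))\}\quad\hbox{for all }t>0.
\]
Let $T$ be the set of $t$ for which the right-hand side exceeds $\mu(Z)$. It is an interval, possibly empty, whose complement has $\mu$-measure at most $2\mu(Z)/c_1$. By \eqref{eq:gap}, every full radius in $T$ is smaller than every empty radius in $T$. Choose $\rho\in[0,\infty]$ separating the two kinds. Almost everywhere on $T\setminus Z$ we have $|\theta-\chi_{(0,\rho)}|\le C_1\delta$, by \eqref{eq:sphere}. The remaining radii have measure at most $C\mu(Z)$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}

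\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Phi(a)=\int\Gamma(f(x))\Psi(x-a)\,dx$ is $C^1$, and $\partial_e\Phi(a)=(N-2)b_{a,e}(f)$. Let $a$ maximize $\Phi$ over $\overline{B_R}$. We claim that, for some hyperplane through $a$,
\begin{equation}\label{eq:claim}
[f]^p-[f^\tau]^p\ge c\tau\big(\A(f)-C\tau\big)\quad\hbox{for }0\le\tau\le1.
\end{equation}
If $|a|=R$, take $e=a/R$. Then $b_{a,e}(f)\ge0$, and \eqref{eq:claim} follows from \eqref{eq:rate2} and $\A(f)\le C$.

If $|a|<R$, then $b_{a,e}(f)=0$ for every $e$. Let $\rho(h)\in[0,\infty]$ be the largest minimizer of
\[
Q_h(\rho)=\int_{\{f>h\}\triangle B_\rho(a)}w(x-a)\,dx.
\]
For $h<h'$ the difference $Q_h-Q_{h'}$ is decreasing in $\rho$, so $\rho(h')\le\rho(h)$. Also $\rho(h)\to0$ as $h\to\infty$, because $\int_{B_{\rho(h)}}w\le2Q_h(0)\to0$. Hence $g(r)=\int_0^\infty\chi_{\{r<\rho(h)\}}\,dh$ is admissible in \eqref{eq:A}. Since $\br{x}\simeq\br{x-a}$, the layer cake formula and Proposition \ref{prop:geom} give
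\[
\A(f)\le C\int_0^\infty\Gamma'(h)\,Q_h(\rho(h))\,dh\le C\fint_{\mathbb S^{n-1}}D_{a,e}(f)\,de.
\]
Choose $e$ with $D_{a,e}(f)\ge c\A(f)$. Then \eqref{eq:rate1} yields \eqref{eq:claim}.

As $\A(f)\le C$, the claim proves \eqref{eq:main} for $\tau\le c\A(f)$. For larger $\tau$ we use Lemma \ref{lem:mono} and decrease the constant.

Finally, suppose $\A(f)=0$. Along a minimizing sequence we may assume that $g_j(|x-a_j|)\to f(x)$ outside a null set. If $|a_j|\to\infty$ and $a_j/|a_j|\to e$ along a subsequence, then $f(x)\ge f(y)$ whenever $x\cdot e>y\cdot e$, outside that null set. This contradicts $0<|\{f>2\}|<\infty$. So a subsequence of $a_j$ converges to some $a$, and $f(x)\ge f(y)$ whenever $|x-a|<|y-a|$, again outside the null set. Thus $f$ is radially decreasing about $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L1}]
We show that the integral in \eqref{eq:A} is at least $c\alpha(f)^{1+1/n}$ for all $a$ and $g$. The optimality is Proposition \ref{prop:sharp}(3).

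Suppose $|a|>4\Lambda$. For $x\in\{f>2\}\cap B_1$, the point $y=x+2\Lambda a/|a|$ satisfies $1\le|y-a|<|x-a|$ and $f(y)=0$. So the values of the integrand at $x$ and $y$ add up to at least $c$. The integral is then at least $c$, while $\alpha(f)\le C$.

Suppose $|a|\le4\Lambda$. Replacing $g$ by $\min\{g,\Lambda\}\chi_{(0,5\Lambda)}$ lowers the integral. Then $\varphi=|f-g(|\cdot-a|)|$ is bounded by $\Lambda$, so the integral is at least
\[
c\int_{\R^n}|x-a|\,\varphi\,dx\ge c\|\varphi\|_{L^1}^{1+1/n}.
\]
Since rearrangement is a contraction in $L^1$, we have $\alpha(f)\le2\|\varphi\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
We test the equation with $u^\tau-u$, as in \cite{Brock00}. Note that $u$ is bounded. By slicing and the coarea formula, almost every $A^h_{x'}$ is elementary up to a null set, and the number of its endpoints has integral at most $|Du|(\R^n)$. Endpoints move with speed at most one and start from points where $u=h$. Hence
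\[
\|u^\tau-u\|_{L^1}\le\tau|Du|(\R^n),\qquad\|u^\tau-u\|_{L^\infty}\le\omega(\tau),
\]
where $\omega$ is the modulus of continuity of $u$. With $\mathcal G(t)=\int_0^tG$, equimeasurability and these bounds give
\[
0=\int_{\R^n}\big(\mathcal G(u^\tau)-\mathcal G(u)\big)\,dx=\int_{\R^n}G(u)(u^\tau-u)\,dx+o(\tau).
\]
By density, $u^\tau-u\in W^{s,p}\cap L^1$ is an admissible test function. So, by convexity,
\[
[u^\tau]^p-[u]^p\ge2p\big((-\Delta_p)^su,u^\tau-u\big)\ge-2p\,\tau\|\eta\|_{L^\infty}|Du|(\R^n)-o(\tau).
\]
Compare this with \eqref{eq:main} as $\tau\to0$.
\end{proof}

\section{Explicit examples}\label{sec:examples}

Fix a radially decreasing $f_0\in C_c^\infty(B_2)$ with $f_0=3$ on $B_1$. Let $0<|z|\le1/4$ or $|z|\ge6$. Let $\phi\in C_c^\infty(B_r)$ be radially decreasing, with $r\le1/4$ and $0<m:=\int\Gamma(\phi)\,dx\le1$. We consider
\[
f=f_0+\phi(\cdot-z).
\]
All these functions belong to a single class $\mathcal C_\Lambda$. In this section constants may depend on $n,s,p$ and on the functions that are kept fixed.

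\begin{prop}\label{prop:sharp}
The following statements hold for every hyperplane.
\begin{enumerate}
\item If $\phi$ is fixed and $|z|\le1/4$, then $\A(f)\simeq|z|$ and
\[
[f]^p-[f^\tau]^p\le C\A(f)\min\{\tau,\A(f)\}\quad\hbox{for all }\tau\ge0.
\]
\item If $r\le|z|/4$, then $\A(f)\simeq m\,w(z)$ and $[f]^p-[f^\tau]^p\le C\A(f)\tau$ for $\tau\le1$, uniformly in $z$ and $\phi$.
\item If $\phi(x)=\phi_1(4x/|z|)$ for a fixed $\phi_1\in C_c^\infty(B_1)$ and $z\to0$, then $\alpha(f)\simeq|z|^n$ and $[f]^p-[f^\tau]^p\le C\alpha(f)^{1+1/n}\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa=3$ if $|z|\le1/4$ and $\kappa=0$ if $|z|\ge6$, so that $f_0=\kappa$ on $B_r(z)$. Then $[f]^p=[f_0]^p+[\phi]^p+2\Theta(z)$, where
\[
\Theta(z)=\iint\big(|\phi(x)+\kappa-f_0(y)|^p-\phi(x)^p-|\kappa-f_0(y)|^p\big)K(x+z-y)\,dx\,dy.
\]
The first factor is bounded in absolute value by $C\Gamma(\phi(x))$, and it vanishes unless $|x|<1/4$ and $f_0(y)\ne\kappa$. The function $\Theta$ is radial. If $\kappa=3$, then $|D^2\Theta|\le Cm$ on $\overline{B_{1/4}}$, so $|\nabla\Theta(z)|\le Cm|z|$ there. If $\kappa=0$, then $|\nabla\Theta(z)|\le Cm|z|^{1-N}$ for $|z|\ge4$.

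The symmetrization translates $f_0$ and $\phi(\cdot-z)$ separately, for all $\tau$ if $\kappa=3$ and for $\tau\le1$ if $\kappa=0$. Their relative position $z(\tau)$ satisfies $|z|-2\tau\le|z(\tau)|\le|z|$. For these $\tau$ we conclude that
\begin{equation}\label{eq:upper}
[f]^p-[f^\tau]^p\le Cm\,w(z)\min\{\tau,|z|\}.
\end{equation}

It remains to estimate the asymmetries. The upper bounds follow by comparing $f$ with $f_0+\phi$ in (1) and (3), and with $f_0$ in (2). For the lower bounds we use an elementary fact. If a ball $B\subset B_2$ has center $b$ and radius at least $r_0$, then
\[
\int_{B_4\cap(B\triangle B_\rho(a))}|x-a|\,dx\ge c(n,r_0)\min\{|a-b|,1\}\quad\hbox{for all }a\in\R^n,\ \rho\in[0,\infty].
\]
So the levels $1<h<2$ contribute at least $c\min\{|a|,1\}$ to the integral in \eqref{eq:A}. In (1), the levels slightly above $3$ contribute at least $c\min\{|a-z|,1\}$, and hence $\A(f)\ge c|z|$.

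In (2), the levels $1<h<2$ suffice if $|a|\ge\min\{|z|,1\}/4$. Otherwise, $B_r(z)$ and its image under $x\mapsto2a-x$ are disjoint, the weight in \eqref{eq:A} is at least $c\,w(z)$ on both, and $f=\kappa$ on the second. Since $g(|x-a|)$ is invariant under this map, the two balls contribute at least
\[
c\,w(z)\int\big(\Gamma(\kappa+\phi)-\Gamma(\kappa)\big)\,dx\ge c\,m\,w(z).
\]
The same two cases, without the weight, give $\alpha(f)\ge c|z|^n$ in (3), where $m\simeq|z|^n$. All three statements now follow from \eqref{eq:upper}.
\end{proof}

\begin{rem}
The range $p>1$ is also optimal. When $p=1$, the coarea formula shows that $[f^\tau]$ is constant for the functions in (1).
\end{rem}

\section{On Theorem \ref{thm:unique}}\label{sec:unique}

For bounded, continuous $v$ and $r>0$, the function
\[
\LL_rv(x)=\int_{|\zeta|>r}\sigma(v(x)-v(x+\zeta))K(\zeta)\,d\zeta
\]
is continuous. Let $\mathcal E_r(v,\varphi)$ be the part of \eqref{eq:weak} in which $|x-y|<r$, so that
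\[
\big((-\Delta_p)^sv,\varphi\big)=\mathcal E_r(v,\varphi)+\int_{\R^n}\varphi\,\LL_rv\,dx.
\]
Since $\sigma$ is increasing, $\mathcal E_r(v,\varphi)\ge\mathcal E_r(\phi,\varphi)$ whenever $\varphi$ is an increasing function of $v-\phi$ on the $r$-neighborhood of its support.

\subsection{Pointwise inequalities}

Fix $q>\max\{2,p/(p-1)\}$. Call $\phi$ \emph{admissible} at $x_0$ if it is $C^2$ near $x_0$, and either $\nabla\phi(x_0)\ne0$ or $\phi$ is a multiple of $|x-x_0|^q$. The next lemma is a form of the known fact that weak solutions are viscosity solutions. Estimate \eqref{eq:pv} follows \cite[Lemmas 3.6 and 3.7]{KKL}.

\begin{lem}\label{lem:touch}
Let $v$ be a steady state, let $x_0$ lie in the component $P$, and let $\phi$ be admissible at $x_0$. If $v-\phi$ has a local maximum at $x_0$, then $\limsup_{r\to0}\LL_rv(x_0)\le\lambda_P-V(x_0)$. If it has a local minimum, then $\liminf_{r\to0}\LL_rv(x_0)\ge\lambda_P-V(x_0)$.
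\end{lem}

\begin{proof}
We treat a maximum, the other case being symmetric. Adding $|x-x_0|^q$ to $\phi$, we may assume that the maximum is strict. For $x$ near $x_0$ and small $t$,
\begin{equation}\label{eq:pv}
\fint_{|\zeta|=t}\big|\sigma(\phi(x)-\phi(x+\zeta))+\sigma(\phi(x)-\phi(x-\zeta))\big|\le Ct^p.
\end{equation}
Indeed, if $M$ bounds $|D^2\phi|$ on $B_t(x)$, the integrand is at most $C(|\nabla\phi(x)\cdot\zeta|+Mt^2)^{p-2}Mt^2$. When $Mt\le C|\nabla\phi(x)|$, its mean is at most $C|\nabla\phi(x)|^{p-2}Mt^p$, because $p-2>-1$. This settles the case $\nabla\phi(x_0)\ne0$. For a multiple of $|x-x_0|^q$ and $t<|x-x_0|/2$, it gives the bound $C|x-x_0|^{q(p-1)-p}t^p$. For larger $t$ the integrand is at most $Ct^{q(p-1)}$. This proves \eqref{eq:pv}.

Fix a small $r$. Let $\varphi=(v-\phi-(v-\phi)(x_0)+\delta)_+$ in $B_{2r}(x_0)$ and $\varphi=0$ elsewhere. Its support shrinks to $x_0$ as $\delta\to0$. For small $\delta$, \eqref{eq:pv} gives
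\[
\int(\lambda_P-V-\LL_rv)\,\varphi\,dx=\mathcal E_r(v,\varphi)\ge\mathcal E_r(\phi,\varphi)\ge-Cr^{p(1-s)}\int\varphi\,dx.
\]
Divide by $\int\varphi$, let $\delta\to0$, and then let $r\to0$.
\end{proof}

Condition \eqref{eq:angle} enters only through the following lemma.

\begin{lem}\label{lem:hopf}
Let $v$ be a steady state, $B$ an open ball in the component $P$, and $z\in\partial B$ a zero of $v$. Then $\LL_rv(z)\ge\lambda_P-V(z)$ for every $r>0$.
\end{lem}

\begin{proof}
Suppose this fails for some $r$. Then $\lambda_P-V-\LL_rv\ge2\eps>0$ on a ball $B'\subset B$ of diameter less than $r$, with $z\in\partial B'$. Let $\phi\ge0$ solve $(-\Delta_p)^s\phi=\eps$ in $B'$ and vanish outside $B'$. This function is continuous \cite{IMS}. By Hopf's lemma \cite[Lemma 4.1]{DQ}, $\phi(x)\ge c|x-z|^s$ for $x$ near $z$ on the inner normal of $B'$.

We have $\LL_r\phi\ge0$ in $B'$, and $\varphi=(\phi-v)_+$ vanishes outside $B'$. Testing both equations with $\varphi$ gives
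\[
0\le\mathcal E_r(\phi,\varphi)-\mathcal E_r(v,\varphi)\le(\eps-2\eps)\int\varphi\,dx.
\]
Hence $v\ge\phi$, which contradicts \eqref{eq:angle}.
\end{proof}

\subsection{Symmetry and comparison}

\begin{prop}\label{prop:radial}
Every steady state is radially decreasing about the origin and has compact support.
\end{prop}

\begin{proof}
Write $x^\mu=(x',2\mu-x_n)$. Since the problem is invariant under rotations and reflections, for the first claim it suffices to show that $v(x)\le v(x^\mu)$ whenever $x_n\ge\mu\ge0$. Suppose instead that $v(x)-v(x^\mu)\ge\eps>0$ for some such $x$ and $\mu$. For $\delta>0$ let
\[
\Pi(\zeta)=(|\zeta|/\delta-1)_+^q,\qquad W(\mu,x,y)=v(x)-v(y)-\Pi(y-x^\mu).
\]
The set $\mathcal S=\{(\mu,x,y):0\le\mu\le x_n,\ W\ge\eps\}$ is nonempty. On it, $v(x)\ge\eps$ and $|y-x^\mu|\le C\delta$, so $\mathcal S$ is compact, and bounded uniformly for small $\delta$. By the uniform continuity of $v$, there is $r_0>0$ such that $x_n-\mu>r_0$ on $\mathcal S$ for all small $\delta$.

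Choose $(\mu,x,y)\in\mathcal S$ with $\mu$ as large as possible. Since $\mu$ cannot be increased,
\begin{equation}\label{eq:max}
W(\mu,\tilde x,\tilde y)\le\eps=W(\mu,x,y)\quad\hbox{whenever }\tilde x_n\ge\mu.
\end{equation}

\noindent\textit{Step 1. The same multiplier applies at $x$ and $y$.}
Let $\rho=\max\{\delta,|y-x^\mu|\}$. For $\mu<\mu'\le x_n$ and $\tilde y\in B_\rho(x^{\mu'})$, the inequality $W(\mu',x,\tilde y)<\eps$ gives
\[
v(\tilde y)>v(y)+\Pi(y-x^\mu)-\Pi(\tilde y-x^{\mu'})\ge0.
\]
The union of these balls is connected, and it contains both $x$ and $B=B_\rho(x^\mu)$. So $B$ lies in the component $P$ that contains $x$. Since $y\in\overline B$, either $y\in P$, or $y$ is a zero of $v$ on $\partial B$.

\smallskip
\noindent\textit{Step 2. The equation at $x$ and $y$.}
Fixing one of the two points in \eqref{eq:max}, we see that $v$ minus an admissible function has a local maximum at $x$, and that $v$ minus another one has a local minimum at $y$. If $|y-x^\mu|>\delta$, these functions come from $\Pi$, whose gradient is not zero there. Otherwise we take $\delta^{-q}|\cdot-x|^q$ and $-\delta^{-q}|\cdot-y|^q$. By Step 1 and Lemmas \ref{lem:touch} and \ref{lem:hopf},
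\[
\limsup_{r\to0}\big(\LL_rv(x)-\LL_rv(y)\big)\le V(y)-V(x).
\]
For $|\zeta|<r_0$ and $\bar\zeta=(\zeta',-\zeta_n)$, \eqref{eq:max} gives $v(x)-v(x+\zeta)\ge v(y)-v(y+\bar\zeta)$. So $\LL_rv(x)-\LL_rv(y)$ is decreasing in $r\in(0,r_0)$, and it is at most $V(y)-V(x)$ for each such $r$.

\smallskip
\noindent\textit{Step 3. The limit $\delta\to0$.}
Along a subsequence we obtain $\mu\ge0$ and $x$, with $x_n\ge\mu+r_0$, such that
\[
v(x)-v(x^\mu)=\eps\ge v(\xi)-v(\xi^\mu)\quad\hbox{for all }\xi\in\Sigma=\{\xi_n>\mu\}.
\]
Since $V(x^\mu)\le V(x)$, we also have, for $r<r_0$,
\[
0\ge\LL_rv(x)-\LL_rv(x^\mu)=\int_{\Sigma\setminus B_r(x)}T_1K(x-\xi)\,d\xi+\int_\Sigma T_2K(x-\xi^\mu)\,d\xi,
\]
where
\begin{align*}
T_1&=\sigma(v(x)-v(\xi))-\sigma(v(x^\mu)-v(\xi^\mu)),\\
T_2&=\sigma(v(x)-v(\xi^\mu))-\sigma(v(x^\mu)-v(\xi)).
\end{align*}
On $\Sigma$ we have $T_1\ge0$ and $K(x-\xi)\ge K(x-\xi^\mu)$. Letting $r\to0$ gives
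\[
\int_\Sigma(T_1+T_2)K(x-\xi^\mu)\,d\xi\le0.
\]
But $T_1+T_2>0$, because $v(x)>v(x^\mu)$. This contradiction shows that $v$ is radially decreasing.

If the support were not compact, the equation would hold in $\R^n$ with a single multiplier. Test it with translates of a fixed nonzero $\varphi\ge0$ in $C_c^\infty$. The left-hand side is bounded by $[v]^{p-1}[\varphi]$ in absolute value, while the right-hand side tends to $-\infty$.
\end{proof}

In particular, a nonzero steady state has a single multiplier.

\begin{prop}\label{prop:compare}
If $u_0,u_1$ are nonzero steady states with multipliers $\lambda_0\le\lambda_1$, then $u_0\le u_1$.
\end{prop}

\begin{proof}
Let $\{u_1>0\}=B_{R_1}$. For $|y|\ge R_1$, the point $z=R_1y/|y|$ is at least as close as $y$ to every point of $B_{R_1}$. So Lemma \ref{lem:hopf}, with the truncation radius tending to zero, gives for all $r>0$
\begin{equation}\label{eq:outside}
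\LL_ru_1(y)\ge-\int u_1(\xi)^{p-1}K(z-\xi)\,d\xi\ge\lambda_1-V(z)\ge\lambda_1-V(y).
\end{equation}

Suppose $\max(u_0-u_1)>0$, and let $(x,y)$ maximize $u_0(x)-u_1(y)-\delta^{-q}|x-y|^q$. Then $u_0(x)>0$. Apply Lemma \ref{lem:touch} at $x$, and either Lemma \ref{lem:touch} or \eqref{eq:outside} at $y$. Since $u_0(x)-u_0(x+\zeta)\ge u_1(y)-u_1(y+\zeta)$ for all $\zeta$, we get
\[
\LL_1u_0(x)-\LL_1u_1(y)\le\limsup_{r\to0}\big(\LL_ru_0(x)-\LL_ru_1(y)\big)\le V(y)-V(x).
\]
As $\delta\to0$ along a subsequence, $x$ and $y$ tend to a maximum point $\bar x$ of $u_0-u_1$, and $\LL_1u_0(\bar x)\le\LL_1u_1(\bar x)$. However, $u_0(\bar x)-u_0(\xi)\ge u_1(\bar x)-u_1(\xi)$ for all $\xi$, with strict inequality for large $|\xi|$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

For $\lambda>V(0)$, consider the strictly convex functional
\[
\mathcal J(v)=\frac1{2p}[v]^p-\int(\lambda-V)_+v\,dx+\int(V-\lambda)_+|v|\,dx,\qquad v\in W^{s,p}(\R^n).
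\]
For $v\ge0$ it is the functional in the statement. Choose a ball $B$ outside which $V\ge\lambda+1$. Averaging $|v(x)|\le|v(y)|+|v(x)-v(y)|$ over $y$ in a large annulus gives
\[
\int_B|v|\,dx\le\eps\int_{\R^n\setminus B}|v|\,dx+C_\eps[v].
\]
Hence $\mathcal J(v)\ge c([v]^p+\|v\|_{L^1})-C$. Since $\|v\|_{L^p}\le C([v]+\|v\|_{L^1})$, there is a unique minimizer $v_\lambda$. It is not zero, because $\mathcal J(t\varphi)<0$ for small $t>0$ and a bump $\varphi\ge0$ supported near the origin. Replacing $v$ by $|v|^*$ does not increase $\mathcal J$, by \cite{AL} and the Hardy--Littlewood inequality. So $v_\lambda$ is nonnegative and radially decreasing.

Minimality gives $|((-\Delta_p)^sv_\lambda,\varphi)|\le\int|\lambda-V||\varphi|\,dx$ for $\varphi\in C_c^\infty(\R^n)$. Thus $(-\Delta_p)^sv_\lambda\in L^\infty_{\rm loc}(\R^n)$. Weak solutions with locally bounded right-hand side are locally H\"older continuous with every exponent below $\min\{1,sp/(p-1)\}$, by \cite{BLS} for $p\ge2$ and \cite[Theorem 1.2]{GL} for $p<2$. This number exceeds $s$, so \eqref{eq:angle} holds. Variations supported in $\{v_\lambda>0\}$ now show that $v_\lambda$ is a steady state with multiplier $\lambda$.

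Conversely, let $v$ be a nonzero steady state. By Proposition \ref{prop:radial} it is radially decreasing, has compact support, and has a single multiplier $\lambda$. Lemma \ref{lem:touch} at its maximum point $0$ gives $\lambda>V(0)$. Applying Proposition \ref{prop:compare} in both directions, we get $v=v_\lambda$. The same proposition shows that any two steady states are ordered, so two with equal mass coincide.

Finally, let $p=2$. By \cite{Dyda} and scaling, $(-\Delta_2)^s(R^2-|x|^2)_+^{1+s}=c_1R^2-c_2|x|^2$ in $B_R$, with $c_1,c_2>0$ depending only on $n$ and $s$. So for $V=\beta|x|^2/2$ and $\kappa=\beta/(2c_2)$, the functions $\kappa(R^2-|x|^2)_+^{1+s}$ are steady states. They attain every positive mass, so there are no others. \qed

\end{document}
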